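\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\hq}{/\!\!/}
\newcommand{\lra}{\longrightarrow}
\newcommand{\oT}{\overline{\Theta}}
\newcommand{\oB}{\overline{B}}
\newcommand{\ou}{\overline{u}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Orientation reversal and stable moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius and Randal-Williams proved that the moduli spaces of two stably
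diffeomorphic closed simply connected manifolds of dimension $2n>4$ have the
same cohomology in a stable range, as long as the ratio of their Euler
characteristics is invertible on the coefficients. We give a short proof, in
which the comparison maps are integer combinations of the identity and
orientation reversal.
\end{abstract}
\maketitle

\section{Introduction}

By Harer's stability theorem \cite{H}, the low-degree cohomology of the moduli
space of closed oriented surfaces does not depend on the genus, and Madsen and
Weiss \cite{MW} identified it with the cohomology of an infinite loop space.
Galatius and Randal-Williams \cite{GRW14,GRW18,GRW17} found an analogous
description for manifolds of dimension $2n>4$. In these dimensions, however,
the stable cohomology of the moduli space of a closed manifold can change under
connected sum with $S^n\times S^n$. They showed in \cite{GRW20} that it does
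not change once suitable primes are inverted. In this paper we give a simpler
proof of that theorem, in its full generality. The idea is to replace a
manifold by a disjoint union of copies of itself and of its reverse.

\subsection{Comparing moduli spaces of closed manifolds}

Manifolds are smooth and compact. We abbreviate $\GL_d(\bR)$ to $\GL_d$, and
let $\GL_{2n}\subset\GL_{2n+1}$ act on the last $2n$ coordinates.

Fix a $\GL_{2n+1}$-space $\Lambda$. A \emph{$\Lambda$-structure} on a
$(2n+1)$-manifold $X$ is an equivariant map $\Fr(TX)\to\Lambda$ from its frame
bundle. On a $2n$-manifold $W$ it is an equivariant map
$\lambda\colon\Fr(\epsilon^1\oplus TW)\to\Lambda$, which amounts to a
$\GL_{2n}$-equivariant map $\Fr(TW)\to\Lambda$. A
\emph{$\Lambda$-diffeomorphism} is a diffeomorphism preserving the structures
up to equivariant homotopy. For $W$ closed, the moduli space
$\cM^\Lambda(W,\lambda)$ classifies smooth bundles with a fibrewise
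$\Lambda$-structure whose fibres are $\Lambda$-diffeomorphic to $(W,\lambda)$.
When $\Lambda$ is a point it is $B\Diff(W)$, and $\Lambda=\pi_0\GL_{2n+1}$
gives the oriented version.

A \emph{$\Lambda$-cobordism} $X\colon M_0\leadsto M_1$ is a $(2n+1)$-manifold
with $\Lambda$-structure and boundary $M_0\sqcup M_1$. The two ends receive
structures by identifying $\epsilon^1$ with the inward normal along $M_0$ and
with the outward normal along $M_1$. For example,
$S^n\times D^{n+1}\subset\bR^{2n+1}$ is framed, so any point of $\Lambda$ gives
it a $\Lambda$-structure. For connected $W$, boundary connected sum along
$W\times\{1\}$ then gives a $\Lambda$-cobordism
\begin{equation}\label{eq:trace}
  (W\times[0,1])\,\natural\, g(S^n\times D^{n+1})\colon\
  W\leadsto W\# g(S^n\times S^n),
\end{equation}
whose outgoing end is the usual stabilisation of $(W,\lambda)$. We call
$(W,\lambda)$ and $(W',\lambda')$ \emph{stably $\Lambda$-diffeomorphic} if they
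have $\Lambda$-diffeomorphic stabilisations, with possibly different values of
$g$. The following is \cite[Theorem 1.1]{GRW20}.

\begin{theorem}[Galatius--Randal-Williams]\label{thm:main}
Let $(W,\lambda)$ and $(W',\lambda')$ be stably $\Lambda$-diffeomorphic closed
$2n$-manifolds, let $A$ be an abelian group, and let $i\geq0$. Suppose that
\begin{enumerate}[(i)]
\item $2n>4$ and both manifolds are simply connected;
\item $(-1)^n\chi(W)\geq 4i+C$ and $(-1)^n\chi(W')\geq 4i+C$, where $C-6$ is
  the least value of $(-1)^n\chi(W_0)$ as $(W_0,\lambda_0)$ runs through their
  stable $\Lambda$-diffeomorphism class;
\item neither Euler characteristic vanishes, and every prime $p$ with
  $v_p(\chi(W))\neq v_p(\chi(W'))$ acts invertibly on $A$.
\end{enumerate}
Then a zig-zag of maps of spaces induces a canonical isomorphism
\[
  H^i(\cM^\Lambda(W,\lambda);A)\cong H^i(\cM^\Lambda(W',\lambda');A).
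\]
\end{theorem}

As in \cite{GRW20}, we start from a result of \cite{GRW17}, recalled as
Theorem~\ref{thm:input} below. It identifies the homology of a single moduli
space, in a range, with that of one path component of a Borel construction
$(\Omega^\infty MT\Theta)\hq\hAut(u)$. In general $W$ and $W'$ determine
different components, and the content of Theorem~\ref{thm:main} is the
comparison between them. Translation identifies all components of
$\Omega^\infty MT\Theta$ with each other, but it need not be equivariant.

\subsection{Operations on infinite loop spaces}

Let $\oT$ be a cofibrant $\GL_{2n+1}$-space whose Borel construction
$\oB=\oT\hq\GL_{2n+1}$ is path connected, and let $\Theta$ be its underlying
$\GL_{2n}$-space. Write $MT\Theta$ for the Thom spectrum of minus the
tautological bundle over $\Theta\hq\GL_{2n}$, and $\Omega^\infty_xMT\Theta$
for the component of its infinite loop space corresponding to
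$x\in\pi_0MT\Theta$. The monoid $\hAut(\oT)$ of equivariant self-equivalences
of $\oT$ acts on $MT\Theta$. By the Pontryagin--Thom construction, a closed
$2n$-manifold $M$ with $\oT$-structure has a class $[M]\in\pi_0MT\Theta$, which
is additive under disjoint union.

The matrix $\mathrm{diag}(-1,1,\dots,1)\in\GL_{2n+1}$ centralises $\GL_{2n}$,
so it acts on $\Theta$ by a $\GL_{2n}$-equivariant involution $\iota$. This
commutes strictly with $\hAut(\oT)$, as every element of $\GL_{2n+1}$ does. We
also write $\iota$ for the induced involution of $MT\Theta$. On manifolds,
$\iota$ reverses the $\epsilon^1$ direction, so it is the change of structure
that occurs when an incoming boundary is regarded as outgoing. For orientations
it is orientation reversal.

\begin{proposition}\label{prop:pi0}
The class $\sigma=[\partial D^{2n+1}]\in\pi_0MT\Theta$, formed using the
outward normal, does not depend on the $\oT$-structure on the disc. In
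particular it is fixed by $\hAut(\oT)$. For any $\oT$-cobordism
$M_0\leadsto M_1$ we have
\begin{equation}\label{eq:cob}
  [M_1]-[M_0]=\tfrac12\big(\chi(M_1)-\chi(M_0)\big)\,\sigma .
\end{equation}
\end{proposition}

Our operations are the elements $a+b\iota$ of the group ring of $\{1,\iota\}$.
It is convenient to index them by $q=a+b$ and $m=a-b$.

\begin{theorem}\label{thm:ops}
For non-zero integers $q$ and $m$ of the same parity there is a self-map
$\psi^{q,m}=\frac{q+m}{2}+\frac{q-m}{2}\,\iota$ of $\Omega^\infty MT\Theta$
with the following properties.
\begin{enumerate}[(i)]
\item It is strictly $\hAut(\oT)$-equivariant.
\item On $\pi_0$ it sends $[M]$ to $m[M]+\frac{q-m}{2}\chi(M)\,\sigma$.
\item For each $x\in\pi_0MT\Theta$, its restriction
  $\Omega^\infty_xMT\Theta\to\Omega^\infty_{\psi^{q,m}(x)}MT\Theta$ is an
  isomorphism on cohomology with coefficients in any $\bZ[1/qm]$-module.
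\end{enumerate}
\end{theorem}

The plan of comparing components by equivariant operations is that of
\cite{GRW20}, and has precedents in work of Bendersky--Miller \cite{BM},
Cantero--Palmer \cite{CP} and Krannich \cite{K}. The operations of \cite{GRW20}
are obtained by writing $\Omega^\infty MT\Theta$ as a homotopy pullback
involving the cofibre of a map built from the Becker--Gottlieb transfer. Their
equivariance is proved with point-set models for this square and for a
homotopy, and the prime $2$ needs a second construction on localised spaces.
Theorem~\ref{thm:ops} replaces all of this. Equivariance is visible from the
definition, invertibility is the identity $(a+b\iota)(a-b\iota)=a^2-b^2$, and
the prime $2$ is handled by taking $m=2$. We do not compare the resulting maps
with those of \cite{GRW20}.

The involution itself is familiar, for instance from the study of invertible
field theories \cite{FH,HSV}. Proposition~\ref{prop:pi0} is essentially due to
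Reinhart \cite{R} (see also \cite{E,HSV}), and Lemma~\ref{lem:haut} is
\cite[Lemma 2.1]{GRW20}. We include proofs of both, and use no result of
\cite{GRW20}.

\section{Proof of Theorem \ref{thm:main}}

In this section we assume Proposition~\ref{prop:pi0} and
Theorem~\ref{thm:ops}. A map is \emph{$n$-co-connected} if the homotopy groups
of its homotopy fibres vanish in degrees $\geq n$. We need the following
result, which is \cite[Corollary 1.9]{GRW17} in the language of
\cite[Theorem 4.5]{guide}.

\begin{theorem}\label{thm:input}
Let $(W,\lambda)$ be closed and simply connected, of dimension $2n>4$. Factor
$\lambda$, $\GL_{2n}$-equivariantly, as an $n$-connected cofibration
$\rho\colon\Fr(TW)\to\Theta$ followed by an $n$-co-connected fibration
$u\colon\Theta\to\Lambda$. Let $\hAut(u)$ be the group-like monoid of
equivariant self-equivalences of $\Theta$ over $\Lambda$. Then there is a map
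\[
  \alpha\colon\cM^\Lambda(W,\lambda)\lra(\Omega^\infty MT\Theta)\hq\hAut(u)
\]
which lands in the path component of $[W,\rho]$, and is an isomorphism onto the
integral homology of that component in degrees
$\leq(\bar g(W,\lambda)-3)/2$.
\end{theorem}

The map $\alpha$, constructed in \cite[Section 9]{GRW17}, depends on $u$ but
not on the choice of lift $\rho$. The range quoted is the one for spherical
structures. It applies because $S^{2n}=\partial D^{2n+1}$ admits a
$\Lambda$-structure. The number $\bar g(W,\lambda)$ is the stable genus of
\cite[Section 1.3]{GRW17}. We only use that, by its definition, it is at least
$h_0-h$ whenever $W\#h(S^n\times S^n)$ is $\Lambda$-diffeomorphic to some
$W_0\#h_0(S^n\times S^n)$.

Now let $W$ and $W'$ be as in Theorem~\ref{thm:main}, and write $\chi=\chi(W)$
and $\chi'=\chi(W')$. We first find one factorisation which serves for both
manifolds.

\begin{lemma}\label{lem:common}
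There is an $n$-co-connected $\GL_{2n+1}$-equivariant fibration
$\ou\colon\oT\to\Lambda$, together with lifts $\rho$ of $\lambda$ and $\rho'$
of $\lambda'$ which are $n$-connected cofibrations, such that $(W,\rho)$ and
$(W',\rho')$ admit $\oT$-cobordisms to one and the same manifold.
\end{lemma}

\begin{proof}
Let $V$ be a common stabilisation, and let $X\colon W\leadsto V$ and
$X'\colon W'\leadsto V$ be the $\Lambda$-cobordisms \eqref{eq:trace}. After a
homotopy in a collar, their structures agree on $V$. Gluing $TX$ to $TX'$ along
$\epsilon^1\oplus TV$ gives a vector bundle $\tau$ over $Y=X\cup_VX'$ and an
equivariant map $\Fr(\tau)\to\Lambda$. Factor this map as an $n$-connected
cofibration $\Fr(\tau)\to\oT$ followed by an $n$-co-connected fibration $\ou$.
By restriction $X$ and $X'$ become $\oT$-cobordisms with the same outgoing end,
and we obtain cofibrations $\rho$ and $\rho'$. By symmetry it remains to show
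that $\rho$ is $n$-connected, or equivalently that the associated map
$W\to\oB$ is.

The map $Y\to\oB$ is $n$-connected. As $X'$ is built from $V$ by attaching
$(n+1)$-handles, so is its restriction to $X\simeq W\vee\bigvee^gS^n$. The
structure on each $S^n\times D^{n+1}$ is constant in a framing, so the $g$
spheres are null-homotopic in $\Lambda\hq\GL_{2n+1}$. They are therefore
null-homotopic in $\oB$, because $\oB\to\Lambda\hq\GL_{2n+1}$ is injective on
$\pi_n$. Thus $X\to\oB$ factors up to homotopy through the retraction
$X\to W$. Since this retraction is an isomorphism on $\pi_j$ for $j<n$, the map
$W\to\oB$ is $n$-connected.
\end{proof}

In particular $\oT$ is cofibrant and $\oB$ is path connected. Let
$u\colon\Theta\to\Lambda$ be the $\GL_{2n}$-map underlying $\ou$. The inclusion
$\Fr(TW)\subset\Fr(\epsilon^1\oplus TW)$ is a $(2n-1)$-connected cofibration,
and likewise for $W'$, so Theorem~\ref{thm:input} applies to both manifolds
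with this $u$. Let $\hAut(\ou)\subset\hAut(\oT)$ consist of the equivalences
over $\Lambda$.

\begin{lemma}\label{lem:haut}
The inclusion $\hAut(\ou)\subset\hAut(u)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Equivariant self-maps of $\oT$ over $\Lambda$ are the sections of a fibration
over $\oT/\GL_{2n+1}$ whose fibres are fibres of $\ou$, and so have no homotopy
in degrees $\geq n$. Those of $\Theta$ are the sections of its pullback along
$\Theta/\GL_{2n}\to\oT/\GL_{2n+1}$. The last map has fibre
$\GL_{2n+1}/\GL_{2n}\simeq S^{2n}$, so it is $2n$-connected. By obstruction
theory, pulling back sections is a weak equivalence. In both spaces of
sections, the monoid in question is the union of the components consisting of
weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $x=[W,\rho]$ and $x'=[W',\rho']$. Applying \eqref{eq:cob} to the two
cobordisms of Lemma~\ref{lem:common} gives
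\begin{equation}\label{eq:xx}
  x'=x+\tfrac12(\chi'-\chi)\,\sigma .
\end{equation}
Since $\sigma$ is invariant, $x$ and $x'$ have the same stabiliser
$G\subset\hAut(\ou)$. By Lemma~\ref{lem:haut}, the natural map
\[
  (\Omega^\infty_xMT\Theta)\hq G\lra(\Omega^\infty MT\Theta)\hq\hAut(u)
\]
is a weak equivalence onto the component of $x$, and similarly for $x'$.

Let $W_0$ attain the minimum in hypothesis (ii). Each stabilisation raises
$(-1)^n\chi$ by $2$, so
\[
  2\bar g(W,\lambda)\geq(-1)^n\big(\chi-\chi(W_0)\big)\geq4i+6,
\]
and the same holds for $W'$. Theorem~\ref{thm:input} and the universal
coefficient theorem now give
\begin{equation}\label{eq:ends}
\begin{aligned}
  H^i(\cM^\Lambda(W,\lambda);A)&\cong
    H^i((\Omega^\infty_xMT\Theta)\hq G;A),\\
  H^i(\cM^\Lambda(W',\lambda');A)&\cong
    H^i((\Omega^\infty_{x'}MT\Theta)\hq G;A).
\end{aligned}
\end{equation}

Write $\chi'/\chi=r/r'$ in lowest terms, with $r'>0$. Let $m=1$ if $rr'$ is odd
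and $m=2$ otherwise, and put $q=mr$ and $q'=mr'$. Then $q$, $q'$ and $m$ have
the same parity, and $q\chi=q'\chi'$. Every prime dividing $qq'm$ divides
$rr'$, so acts invertibly on $A$ by hypothesis (iii). By
Theorem~\ref{thm:ops}(ii) and \eqref{eq:xx},
\[
  \psi^{q,m}(x)=mx+\tfrac12(q\chi-m\chi)\,\sigma
  =mx+\tfrac12(q'\chi'-m\chi)\,\sigma=\psi^{q',m}(x').
\]
Call this element $y$. By Theorem~\ref{thm:ops}(i) it is fixed by $G$, and we
obtain maps
\begin{equation}\label{eq:zigzag}
  (\Omega^\infty_xMT\Theta)\hq G\xrightarrow{\ \psi^{q,m}\ }
  (\Omega^\infty_yMT\Theta)\hq G\xleftarrow{\ \psi^{q',m}\ }
  (\Omega^\infty_{x'}MT\Theta)\hq G
\end{equation}
over $BG$. They are isomorphisms on the $A$-cohomology of the fibres by
Theorem~\ref{thm:ops}(iii), and hence on that of the total spaces by the Serre
spectral sequence. Together with \eqref{eq:ends}, this gives the required
zig-zag.

Finally, the isomorphism is canonical. The pair $(\rho,\ou)$ is a
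Moore--Postnikov factorisation of $\lambda$, and so is unique up to
contractible choice. It determines $x$, $G$ and both maps $\alpha$. By
\eqref{eq:xx} it also determines $x'$, so the stable diffeomorphism chosen in
Lemma~\ref{lem:common} has no effect on the result. The integers $q$, $q'$ and
$m$ depend only on $\chi'/\chi$.
\end{proof}

\section{Proof of Proposition \ref{prop:pi0} and Theorem \ref{thm:ops}}

\begin{proof}[Proof of Proposition \ref{prop:pi0}]
Homotopy classes of $\oT$-structures on $D^{2n+1}$ correspond to $\pi_0\oT$, on
which $\pi_0\GL_{2n+1}$ acts transitively because $\oB$ is path connected. So
any two structures are homotopic, possibly after a reflection of the disc. This
proves the claims about $\sigma$.

Let $X\colon M_0\leadsto M_1$ be a $\oT$-cobordism. Both sides of
\eqref{eq:cob} are additive, so we may suppose that $X$ is connected. As $X$
has odd dimension, $\chi(\partial X)=2\chi(X)$, and hence
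\[
  k:=\tfrac12\big(\chi(M_1)-\chi(M_0)\big)=\chi(X)-\chi(M_0).
\]

Suppose that $k=0$. By Hopf's theorem, $\chi(X)-\chi(M_0)$ is the only
obstruction to finding a nowhere zero vector field on $X$ which is the inward
normal along $M_0$ and the outward normal along $M_1$. Such a field gives a
splitting $TX=\epsilon^1\oplus\xi$ with $\xi|_{M_j}=TM_j$, and so a
$\GL_{2n}$-map $\Fr(\xi)\to\Theta$ extending the structures on the two ends.
Embed $X$ in $[0,1]\times\bR^N$ as a cobordism. Its normal bundle $\nu$ is a
stable inverse of $\xi$, compatibly with the ends. The Pontryagin--Thom map
$[0,1]_+\wedge S^N\to X^\nu\to\Sigma^NMT\Theta$ is then a homotopy showing that
$[M_0]=[M_1]$.

If $k>0$, remove $k$ open discs from $X$ and regard the new boundary spheres as
incoming. Each has class $\sigma$, and the two ends now have equal Euler
characteristic. The first case gives $[M_1]=[M_0]+k\sigma$. If $k<0$, remove
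$-k$ discs and regard the spheres as outgoing. Each has class $\iota\sigma$, so
in the same way $[M_1]=[M_0]+k\,\iota\sigma$. It remains to see that
$\iota\sigma=\sigma$. The cylinder $\partial D^{2n+1}\times[0,1]$, with both
ends outgoing, has $k=2$, so $\sigma+\iota\sigma=2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ops}]
Put $a=(q+m)/2$ and $b=(q-m)/2$. We use the standard model of $MT\Theta$. Its
$N$th space $T_N$ is the Thom space of the orthogonal complement bundle over
$\Fr_{2n}(\bR^N)\times_{\GL_{2n}}\Theta$, where $\Fr_{2n}(\bR^N)$ is the space
of $2n$-frames in $\bR^N$. This is a functor of the $\GL_{2n}$-space $\Theta$,
so $\iota$ and $\hAut(\oT)$ act on each $T_N$ by commuting based maps. For
$\gamma\in\Omega^NT_N$ define
\[
  \psi^{q,m}(\gamma)=\gamma^{a}\cdot(\iota\circ\gamma)^{b}.
\]
The product is concatenation in the first loop coordinate, on $|a|+|b|$
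intervals of equal length, and negative powers are reversed loops. This formula
commutes with stabilisation in the last coordinate, so defines a self-map of
$\Omega^\infty MT\Theta=\operatorname{colim}_N\Omega^NT_N$. It also commutes
with postcomposition by elements of $\hAut(\oT)$, which proves (i).

The map $\psi^{q,m}$ is a model for $\Omega^\infty$ of the stable map
$a+b\iota$. In particular it is an $H$-map, and acts on homotopy groups as
$a+b\iota$. Applying \eqref{eq:cob} to $M\times[0,1]$, with both ends outgoing,
gives
\[
  [M]+\iota[M]=\chi(M)\,\sigma .
\]
Hence $(a+b\iota)[M]=(a-b)[M]+b\,\chi(M)\sigma$, which proves (ii).

As $\psi^{q,m}$ is an $H$-map, translation reduces (iii) to the case $x=0$. Let
$R=\bZ[1/qm]$. Since $\iota^2=1$ we have
\[
  (a+b\iota)(a-b\iota)=a^2-b^2=qm,
\]
so $\psi^{q,m}$ is an isomorphism on
$\pi_*(\Omega^\infty_0MT\Theta)\otimes R$. Connected $H$-spaces are simple, and
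a map of simple spaces which is an isomorphism on $\pi_*\otimes R$ is an
isomorphism on $H_*(-;R)$ \cite[Chapter II]{HMR}. The universal coefficient
theorem over $R$ gives (iii).
\end{proof}

\section{An example}

Let $W$ and $W'$ be the oriented connected sums of $g$ and $g'$ copies of
$S^3\times S^3$, where $3\leq g\leq g'$. Then $\chi'/\chi=(g'-1)/(g-1)$ and
$C=4$, so hypothesis (ii) reads $i\leq(g-3)/2$.

If $g'-1=3(g-1)$ then $(q,q',m)=(3,1,1)$, and the maps \eqref{eq:zigzag} are
$2+\iota$ and the identity. The first replaces a family of manifolds by the
disjoint union of two copies of it and one copy of its reverse. It gives the
comparison with coefficients in any $\bZ[\frac13]$-module.

If $g'-1=2(g-1)$ then $(q,q',m)=(4,2,2)$, and the maps are $3+\iota$ and $2$.
They reach the same component because $3[W]+\iota[W]=2[W']$, and they give the
comparison with coefficients in any $\bZ[\frac12]$-module.

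For examples in which the cohomology really does depend on $v_p(\chi)$, so that
hypothesis (iii) is needed, see \cite[Section 4]{GRW20}.

\end{document}
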